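\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ee}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\MM}{\mathbb M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\av}[1]{\langle #1\rangle_i}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Freely moving colloids in a nematic flow]{Mean-Field Hydrodynamics of Freely Moving Colloids in a Nematic Liquid Crystal}
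\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive continuum equations for many rigid colloids moving freely in a nematic liquid crystal. The host is a three-dimensional Stokes flow coupled to a Ginzburg--Landau director. It contains $N$ spheres of radius of order $1/N$ with strong homeotropic anchoring. The spheres are driven by the full viscous and elastic stresses and are stabilised by a pair repulsion, which may vanish in the limit. We prove that every weak solution with well-prepared data converges to the solution of a coupled system, for as long as the latter is smooth. In this system the colloids reduce the nematic order and drift towards regions of low order, with a mobility that depends on the director. Independent random initial positions are allowed, and no separation of the particles is assumed along the flow. For a fixed screening length of the repulsion the rate is $N^{-1/3}$, which is optimal for the density. The proof rests on a modulated energy with a correction that captures the friction of the director around each moving particle.
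\end{abstract}

\maketitle

\section{Introduction}

\noindent
A particle suspended in a nematic liquid crystal (LC) distorts the orientation of the host. The distortion exerts forces on the other particles and changes the drag on the particle itself. A basic problem for LC colloids is to find the macroscopic equations that these effects produce when the particles are numerous.

De Anna, Schl\"omerkemper and Zarnescu \cite{DSZ} initiated the homogenisation of nematic flows with colloids. They considered planar, periodically arranged particles that are held fixed and impose no anchoring. In their limit the velocity and the director decouple. We keep their bulk equations, but work in three dimensions, impose anchoring, and let the particles move. In the complement $\Omega_\ee(t)$ of $N$ balls $B_i=B(X_i(t),a)$ we consider
\begin{equation}\label{micro}
\begin{gathered}
-\Delta u_\ee+\nabla p_\ee=-\Div(\nabla d_\ee\odot\nabla d_\ee)+F,\qquad \Div u_\ee=0,\\
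\partial_td_\ee+u_\ee\cdot\nabla d_\ee-\Delta d_\ee=-(|d_\ee|^2-1)d_\ee .
\end{gathered}
\end{equation}
Here $u_\ee$ is the velocity, $d_\ee\in\RR^3$ is the director, and $(\nabla d\odot\nabla d)_{jk}=\partial_jd\cdot\partial_kd$. This is the Stokes version of the model of Lin and Liu \cite{LL}. With $\nu=(x-X_i)/a$, the no-slip and homeotropic anchoring conditions are
\begin{equation}\label{bc}
u_\ee=\dot X_i+\omega_i\times(x-X_i),\qquad d_\ee=\nu\qquad\text{on }\partial B_i .
\end{equation}
The unknowns $\dot X_i$ and $\omega_i$ are determined by the balance of forces and torques:
\begin{equation}\label{newton}
\int_{\partial B_i}\Sigma\nu+\int_{B_i}F=\nabla_{X_i}\cP,\qquad
\int_{\partial B_i}\big(a\nu\times\Sigma\nu+d_\ee\times\partial_\nu d_\ee\big)+\int_{B_i}(x-X_i)\times F=0 .
\end{equation}
The stress is $\Sigma=\nabla u_\ee+\nabla u_\ee^T-p_\ee I-\nabla d_\ee\odot\nabla d_\ee$, and $d_\ee\times\partial_\nu d_\ee$ is the couple stress. The potential $\cP$ stabilises the suspension. It consists of a screened Coulomb repulsion and a short-range core, see \eqref{P}.

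We take $a=\ee^3$ and $N\sim\ee^{-3}$, so that both the total anchoring energy and the total drag are of order one. When the screening length tends to zero slowly enough, the repulsion leaves no trace in the limit. We show that the colloid density $\rho$, the velocity $u$ and the director $d$ then satisfy
\begin{equation}\label{limit0}
\begin{gathered}
\partial_t\rho+\Div(\rho V)=0,\qquad V=u-2\pi\,\MM(d)\nabla|d|^2,\\
-\Delta u+\nabla p=-\Div(\nabla d\odot\nabla d)+F,\qquad\Div u=0,\\
\partial_td+u\cdot\nabla d-\Delta d=-(|d|^2-1)d-4\pi\rho\,d .
\end{gathered}
\end{equation}
The mobility $\MM(d)$ is given by an exterior problem for one sphere. All three fields are coupled. To our knowledge, this is the first derivation of a continuum model from the dynamics of many freely moving particles in a liquid crystal.

\subsection{An overview of the analysis of LC colloids}
Continuum theories of nematic suspensions go back to Brochard and de Gennes \cite{BdG}. Effective static energies for many prescribed inclusions were derived in \cite{BCG,CDGP,CZ}. Alama, Bronsard and Lamy \cite{ABL} identified the harmonic profile around one small sphere in the Landau--de Gennes theory. We use its vectorial analogue. The Coulomb-like interaction of finitely many particles was justified in \cite{BLSV}.

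For one rigid body moving in a nematic flow, existence results are proved in \cite{BBHR,GRZ,BN}. The drag on a sphere surrounded by a frozen director field was computed numerically in \cite{RT,SV}. Golovaty and Yip \cite{GY} analysed an exterior problem of this type. Our mobility comes from such a problem, and its validity along the evolution is part of what we prove.

\subsection{Homogenisation and mean-field limits in Newtonian fluids}
For fixed holes our scaling is the critical one. It produces the zero-order term of Cioranescu and Murat \cite{CM} for the Laplacian, and Brinkman's law for viscous fluids \cite{Al}. A recent extension to a phase-field fluid is \cite{PW}. For moving particles, H\"ofer \cite{Ho} and Mecherbet \cite{Me} derived the transport--Stokes system by the method of reflections, starting from well-separated configurations. See \cite{HS} for a discussion of this restriction.

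For point particles with repulsive Coulomb or Riesz forces, Duerinckx \cite{Du} and Serfaty \cite{Se} developed the modulated energy method. We borrow its general scheme, and from \cite{Se} the smearing of each charge at its nearest-neighbour distance. Fourier proofs of the associated commutator estimates appear in \cite{BJW}, and estimates uniform in a screening parameter in \cite{JQWZ}. For attractive point particles see \cite{NS}.

\subsection{Challenges of moving colloids and our contributions}
In \eqref{micro}--\eqref{newton} there is no explicit law for the particle velocities. They depend on a parabolic equation in a moving domain, and a weak solution provides only an energy inequality. We use a relative energy in the sense of Dafermos \cite{Da}, and meet three difficulties.

First, the elastic interaction is attractive. An exact expansion of the relative elastic energy shows that any repulsion above the natural threshold $\kappa>16\pi^2$ restores coercivity at small scales. A smooth auxiliary term controls the scales above the screening length, and allows this length to vanish.

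Second, an amount of elastic energy of order one is concentrated at the particles. We compare the solution with a motion that translates the distortion around each particle rigidly. The concentrated Ericksen stress then does no work.

Third, the molecular field also concentrates, and contributes to the drag at leading order. This leaves a term in the relative energy inequality that cannot be absorbed in the dissipation. We cancel it with the time derivative of a small functional $\cK$, built in the frames of the moving particles.

\subsection*{Structure of the paper}
Section \ref{sec:main} states the results and Section \ref{sec:tools} collects tools. Section \ref{sec:energy} introduces the modulated energy. Sections \ref{sec:transport} and \ref{sec:drag} treat the transport of the distortions and the drag law. Section \ref{sec:proof} completes the proofs. The existence results are proved in Appendix \ref{app}.

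\section{Main result}\label{sec:main}

\noindent
We work on $\TT=\RR^3/\mathbb Z^3$. Integrals and norms are taken over $\TT$ unless indicated otherwise. We write $\|\cdot\|_p$ for the $L^p$ norm and $\|\cdot\|=\|\cdot\|_2$. The force $F$ is smooth with zero spatial mean, and $W(d)=(|d|^2-1)^2/4$. Fix $m>0$ and, for $N$ large, set
\[
a=m/N,\qquad \ee=a^{1/3},\qquad \mu=a\sum_{i=1}^N\delta_{X_i}.
\]
For $\kappa>0$, $\gamma>3$ and a screening length $\lambda\in(0,1]$, the repulsion is
\begin{equation}\label{P}
\cP(X)=\frac12\sum_{i\ne j}(\kappa a^2Y_\lambda+R)(X_i-X_j),\qquad
Y_\lambda(x)=\sum_{l\in\mathbb Z^3}\frac{e^{-|x+l|/\lambda}}{4\pi|x+l|},\qquad
R(x)=\sum_{l\in\mathbb Z^3}\frac{a^\gamma}{|x+l|^\gamma}.
\end{equation}
Thus $(-\Delta+\lambda^{-2})Y_\lambda=\delta_0$ and $\int Y_\lambda=\lambda^2$. We put $Y_0=0$.

\subsection*{Weak solutions}
A \emph{state} is a pair $(X,d_\ee)$ such that $|X_i-X_j|>2a$ for $i\neq j$, $d_\ee\in H^1(\TT;\RR^3)$, $|d_\ee|\le1$, and $d_\ee=(x-X_i)/a$ in $B_i$. Its energy and elastic stress are
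\[
E_\ee=\int\Big(\frac12|\nabla d_\ee|^2+W(d_\ee)\Big)+\cP(X),\qquad
\mathbb S=\nabla d_\ee\odot\nabla d_\ee-\Big(\frac12|\nabla d_\ee|^2+W(d_\ee)\Big)I .
\]
Let $\cV(X)$ be the space of solenoidal fields $w\in H^1(\TT;\RR^3)$ with zero mean that are rigid motions in each $B_i$. We write $w_i=w(X_i)$.

A \emph{weak solution} is a curve of states together with a velocity $u_\ee(t)\in\cV(X(t))$, with the following properties on bounded time intervals. We have $X\in H^1_t$, $u_\ee\in L^2_tH^1_x$ and $\dot X_i=u_\ee(X_i)$, and $d_\ee$ is weakly continuous in $H^1$. The molecular field $h_\ee$, equal to $\Delta d_\ee-W'(d_\ee)$ in $\Omega_\ee(t)$ and to zero in the particles, belongs to $L^2_{t,x}$. The distributional time derivative of $d_\ee$ on the whole torus is the function
\begin{equation}\label{weakd}
\partial_td_\ee=h_\ee-u_\ee\cdot\nabla d_\ee\quad\text{in }\Omega_\ee(t),\qquad \partial_td_\ee=-\dot X_i/a\quad\text{in }B_i .
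\end{equation}
For a.e.\ $t$, every $w\in\cV(X(t))$ and every Lipschitz field $\tilde w$ equal to the constant $w_i$ in each $B_i$,
\begin{equation}\label{weaku}
\int\nabla u_\ee:\nabla w+\int h_\ee\cdot\big((w-\tilde w)\cdot\nabla d_\ee\big)=\int\mathbb S:\nabla\tilde w-\sum_i\nabla_{X_i}\cP\cdot w_i+\int F\cdot w .
\end{equation}
Finally, for every $t$,
\begin{equation}\label{energy}
E_\ee(t)+\int_0^t\big(\|\nabla u_\ee\|^2+\|h_\ee\|^2\big)\le E_\ee(0)+\int_0^t\!\!\int F\cdot u_\ee .
\end{equation}
Elliptic regularity gives $d_\ee(t)\in H^2(\Omega_\ee(t))$ for a.e.\ $t$, so \eqref{weaku} makes sense. For classical solutions it follows from \eqref{micro}--\eqref{newton} by integrating by parts and using $\Div\mathbb S=(\nabla d_\ee)^Th_\ee$. Since $d_\ee=\nu$ on $\partial B_i$, the couple stress cancels the torque of the Ericksen stress.

\subsection*{The limit system}
For $n\in\RR^3$, the harmonic field outside the unit ball with homeotropic boundary values and limit $n$ at infinity is
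\[
D_n(y)=\Big(1-\frac1{|y|}\Big)n+\frac y{|y|^3}.
\]
Let $\mathcal U$ be the space of solenoidal $U\in L^6(\RR^3;\RR^3)$ with $\nabla U\in L^2$ that are rigid in the unit ball. Put $H_n[U]=(U-U(0))\cdot\nabla D_n$ for $|y|>1$, and $H_n[U]=0$ otherwise. For $f\in\RR^3$, let $U_{n,f}\in\mathcal U$ solve
\begin{equation}\label{cell}
\int_{\RR^3}\nabla U_{n,f}:\nabla\varphi+H_n[U_{n,f}]\cdot H_n[\varphi]=f\cdot\varphi(0)\qquad\text{for all }\varphi\in\mathcal U .
\end{equation}
The \emph{mobility} is defined by $\MM(n)f=U_{n,f}(0)$. By Lemma \ref{lem:cell} it is symmetric, positive definite, and a non-constant analytic function of $n$. For $\lambda\in[0,1]$ the limit system is
\begin{equation}\label{limit}
\begin{gathered}
\partial_t\rho+\Div(\rho V)=0,\qquad V=u-\MM(d)\nabla\psi,\qquad \psi=2\pi|d|^2+\kappa Y_\lambda*\rho,\\
-\Delta u+\nabla p=-\Div(\nabla d\odot\nabla d)-\kappa\rho\nabla Y_\lambda*\rho+F,\qquad\Div u=0,\qquad\textstyle\int u=0,\\
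\partial_td+u\cdot\nabla d=h,\qquad h=\Delta d-W'(d)-4\pi\rho\,d .
\end{gathered}
\end{equation}
For $\lambda=0$ this is \eqref{limit0}. We only consider data and solutions with $\rho\ge0$, $\int\rho=m$ and $|d|\le1$.

\begin{prop}\label{prop:exist}
\textup{(i)} Every state is the initial value of a global weak solution. The same holds if $\cP$ is replaced by $0$.

\textup{(ii)} For smooth data and $\lambda\in[0,1]$, System \eqref{limit} has a unique local smooth solution. Suppose the solution for $\lambda=0$ exists on $[0,T]$. Then, for small $\lambda$, the solution with the same data exists on $[0,T]$ and is bounded in every $C^k$ uniformly in $\lambda$. Its fields $\rho,d,u,V$ differ from those for $\lambda=0$ by $O(\lambda^2)$, uniformly on $[0,T]\times\TT$.
\end{prop}

\subsection*{The convergence theorem}
We now define a distance between a state and a pair $(\rho,d)$. For a measure $\sigma$ and $\lambda\ge0$ let
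\[
[\sigma]_\lambda^2=\sum_{\xi\in2\pi\mathbb Z^3\setminus\{0\}}\frac{|\hat\sigma(\xi)|^2}{|\xi|^2(1+\lambda^2|\xi|^2)} .
\]
From now on $\sigma=\mu-\rho$. With $r=|x-X_i|$, set
\[
\ell_i=\frac14\min\Big\{\ee,\min_{j\ne i}|X_i-X_j|\Big\},\qquad
c_i=\Big(\frac a{\max(r,a)}-\frac a{\ell_i}\Big)_+,\qquad
z_i=\Big(\frac{a^3}{\max(r,a)^3}-\frac{a^3}{\ell_i^3}\Big)_+\frac{x-X_i}a .
\]
The corrector and the errors of the director are
\[
\zeta=\sum_i\zeta_i,\qquad \zeta_i=z_i-c_i\,d(X_i),\qquad v=d_\ee-d,\qquad e=v-\zeta .
\]
Finally, put
\begin{equation}\label{D}
S=a^2\sum_{i\ne j}Y_\ee(X_i-X_j),\qquad
\cF=\ee^2+[\sigma]_\ee^2+S+\sum_{i\ne j}R(X_i-X_j),\qquad
\cD=\cF+\|e\|_{H^1}^2 .
\end{equation}
With $\mathcal W_1$ the Kantorovich--Rubinstein distance, the macroscopic error on $[0,T]$ is defined by
\[
\mathrm{Err}^2=\sup_{[0,T]}\Big(\mathcal W_1(\mu,\rho)^2+\|d_\ee-d\|^2\Big)+\int_0^T\Big\{\|u_\ee-u\|^2+\Big(\frac1N\sum_i|\dot X_i-V(X_i)|\Big)^2\Big\}dt .
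\]

\begin{theorem}\label{thm:main}
Let $\kappa>16\pi^2$, $\gamma>3$ and $m,T,\Lambda>0$. There are $c,C>0$, depending only on these numbers, with the following property. Let $\lambda\in(0,1]$, and let $(\rho,d,u)$ be a smooth solution of \eqref{limit} with norm at most $\Lambda$ in $C^8([0,T]\times\TT)$. Then every weak solution of \eqref{micro}--\eqref{newton} with $\cD(0)\le c\lambda^5$ satisfies
\begin{equation}\label{mainest}
\sup_{[0,T]}\cD+\mathrm{Err}^2\le C\,\cD(0).
\end{equation}
\end{theorem}

If $\ell_i>a$ for all $i$, a natural initial director is
\begin{equation}\label{data}
d_\ee=(1-\hat c)\,d+\sum_i\frac{z_i}{1-a^3/\ell_i^3},\qquad\text{where}\qquad \hat c=\sum_i\frac{c_i}{1-a/\ell_i}.
\end{equation}

\begin{cor}\label{cor}
Let $\kappa>16\pi^2$ and $\gamma>3$. Let the $X_i(0)$ be independent with law $\rho(0)/m$, and define $d_\ee(0)$ by \eqref{data}. This is a state with probability tending to one, and the following bounds hold simultaneously for all weak solutions starting from it.
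\begin{enumerate}
\item[(i)] Let $\lambda>0$ be fixed, and let $(\rho,d,u)$ be a smooth solution of \eqref{limit} on $[0,T]$. Then $\mathrm{Err}=O(N^{-1/3})$ in probability.
\item[(ii)] Let $\lambda=\lambda_N\to0$ with $N^{2/15}\lambda_N\to\infty$, and let $(\rho,d,u)$ be a smooth solution of \eqref{limit0} on $[0,T]$. Then $\mathrm{Err}\le C\lambda_N^2$ with probability tending to one.
\end{enumerate}
\end{cor}

Without any repulsion, the same limit holds for as long as the particles do not cluster.

\begin{theorem}\label{thm:free}
Let $(\rho,d,u)$ be a smooth solution of \eqref{limit0} on $[0,T]$, and let $\alpha>0$. For large $N$, every weak solution with $\cP=0$ such that $\min_{i\ne j}|X_i-X_j|\ge\alpha\ee$ on $[0,T]$ satisfies \eqref{mainest}, with $C$ independent of $N$ and of the weak solution.
\end{theorem}

\begin{remark}
The rate in Corollary \ref{cor}(i) is optimal for the density. Indeed, a measure with $N$ atoms is at $\mathcal W_1$-distance at least $cN^{-1/3}$ from a bounded density.
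\end{remark}

\begin{remark}
The limit predicts aggregation. Let $F=0$ and $m<1/(4\pi)$. There are uniform equilibria with $\rho=m$ and $|d|^2=s^2=1-4\pi m$. Linearising \eqref{limit} in $\rho$ and $|d|$ gives a $2\times2$ system for each Fourier mode $\xi\ne0$. Its trace is negative and its determinant is
\[
m\,(\MM(d)\xi\cdot\xi)\big(\kappa\hat Y_\lambda(\xi)(|\xi|^2+2s^2)-16\pi^2s^2\big).
\]
For \eqref{limit0} every such mode is therefore unstable. For $\lambda>0$, the number $16\pi^2$ is the threshold for $\kappa$ at which short waves become stable for all $s<1$.
\end{remark}

\begin{remark}
The two parts of $\cP$ have different roles. The screened Coulomb term compensates the elastic attraction at small scales. The core $R$ keeps the particles many radii apart when $\cD$ is small. It dominates the Coulomb term only at distances $\lesssim a^{(\gamma-2)/(\gamma-1)}$. For $\gamma>4$ this is far below the minimal distance $N^{-2/3}$ of a random sample. We do not prove an unconditional result for $\cP=0$, and we do not treat walls, inertia or stretching terms.
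\end{remark}

\section{A preliminary toolbox}\label{sec:tools}

\noindent
Implicit constants depend only on $\kappa,\gamma,m,\Lambda$. In Sections \ref{sec:tools}--\ref{sec:drag} we assume that $\ee$ is small and that $\tau:=\max_ia/\ell_i\le1/8$. Both conditions hold when $\cF$ is small, because
\begin{equation}\label{tau}
\ee^2\le\cF,\qquad \tau\le4\ee^2+4\cF^{1/\gamma}.
\end{equation}
Let $O_i=B(X_i,\ell_i)$. The doubled balls $2O_i$ are disjoint. We denote by $\delta_i$ the uniform probability measure on $\partial O_i$, and write
\[
\av f=\int f\,d\delta_i,\qquad |f|_i=\|\nabla f\|_{L^2(2O_i)},\qquad n_i=d(X_i).
\]
For $j=1,2$, let $\Theta_j$ equal $a/\max(r,a)^j$ in each $O_i$ and zero elsewhere. Then $|\zeta|+\hat c\lesssim\Theta_1$ and $|\nabla\zeta|+|\nabla\hat c|\lesssim\Theta_2$. Direct integration gives
\begin{equation}\label{Theta}
\|\Theta_1\|\lesssim\ee^2,\qquad\|\Theta_2\|\lesssim1,\qquad\|\Theta_2\|_{6/5}\lesssim\ee,\qquad\int_{O_i}\Theta_2\lesssim a\ee .
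\end{equation}
In particular $\|v\|^2\lesssim\cD$. Note also that $|v|\le2$ and $|e|\le4$.

\subsection{Coulomb energies}
Let $G$ be the mean-free solution of $-\Delta G=\delta_0-1$. The kernel $K_\lambda=G-Y_\lambda+\lambda^2$ is Lipschitz and has Fourier coefficients $|\xi|^{-2}(1+\lambda^2|\xi|^2)^{-1}$ for $\xi\ne0$. Thus it represents $[\,\cdot\,]_\lambda^2$, and $K_\lambda(0)\lesssim1/\lambda$. For a scalar or vector measure $\varsigma$, write
\[
Q_K(\varsigma)=\iint_{x\ne y}K(x-y)\,d\varsigma(x)\cdot d\varsigma(y).
\]

\begin{lemma}\label{lem:coulomb}
Let $g$ be a scalar or vector function with $\|g\|_{C^6}\lesssim1$. Put $g_i=g(X_i)$ and $\sigma_g=a\sum_ig_i\delta_i-g\rho$. For $\ee\le\lambda\le1$ and $f\in H^1$,
\begin{gather}
Q_G(g\sigma)=[g\sigma]_\ee^2+a^2\sum_{i\ne j}g_i\cdot g_j\,Y_\ee(X_i-X_j)+O(\ee^2),\label{c1}\\
Q_{Y_\lambda}(\sigma)=[\sigma]_\ee^2+S-[\sigma]_\lambda^2+O(\ee^2),\label{c2}\\
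[\sigma_g]_0^2=Q_G(g\sigma)+\sum_i\frac{a^2|g_i|^2}{4\pi\ell_i}+O(\ee^2),\label{c3}\\
[g\sigma]_\ee\le\|g\|_\infty[\sigma]_\ee+C[\sigma]_1,\qquad\Big|\int g\,d\sigma\Big|\lesssim[\sigma]_1,\label{c4}\\
\sum_i\frac{a^2}{\ell_i}+[\sigma_g]_0^2\lesssim\cF,\qquad\Big|\int f\cdot d\sigma_g\Big|\lesssim\sqrt\cF\,\|f\|_{H^1}.\label{c5}
\end{gather}
\end{lemma}

\begin{proof}
Write $G=K_\ee+Y_\ee-\ee^2$. The diagonal omitted from $Q_{K_\ee}$ is $O(Na^2/\ee)=O(\ee^2)$. The terms of $Q_{Y_\ee}$ that contain $\rho$ are $O(\int Y_\ee)=O(\ee^2)$. This proves \eqref{c1}. Taking $g=1$ and using $Y_\lambda=G-K_\lambda+\lambda^2$ and $Q_1(\sigma)=-Na^2$ gives \eqref{c2}.

Comparing Laplacians and means, we find
\[
G*\delta_i=G(\cdot-X_i)-\frac1{4\pi}\Big(\frac1r-\frac1{\ell_i}\Big)_++\frac{\ell_i^2}6 .
\]
The balls $O_i$ are disjoint. Hence replacing the $\delta_{X_i}$ by the $\delta_i$ changes each mutual interaction, and each interaction with $g\rho$, by $O(\ee^2)$. The self-interaction of $\delta_i$ is $1/(4\pi\ell_i)+O(1)$. This proves \eqref{c3}.

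Let $\omega(\xi)=|\xi|^{-1}(1+\ee^2|\xi|^2)^{-1/2}$ and $\omega(0)=0$. For lattice points $\xi$ and $\eta\neq0$,
\[
|\omega(\xi)-\omega(\eta)|\lesssim(1+|\xi-\eta|)^2|\eta|^{-2}.
\]
This follows from the mean value theorem if $|\xi-\eta|\le|\eta|/2$, and from $\omega\le1$ otherwise. Young's convolution inequality then gives $\|\omega(D)(g\sigma)-g\,\omega(D)\sigma\|\lesssim[\sigma]_1$, which implies the first bound in \eqref{c4}. The second follows from $\hat\sigma(0)=0$ and Cauchy--Schwarz.

If $4\ell_i<\ee$ and $X_j$ is a nearest neighbour of $X_i$, then $1/\ell_i\lesssim Y_\ee(X_i-X_j)$. Thus $\sum a^2/\ell_i\lesssim\ee^2+S$. The rest of \eqref{c5} follows from \eqref{c1}, \eqref{c3} and \eqref{c4}, since $[\sigma]_1\le[\sigma]_\ee$ and $\sigma_g$ has total mass $\int g\,d\sigma$.
\end{proof}

Let $A_\lambda\in C^2$ be the mean-free kernel with coefficients $|\xi|^{-2}(1+\lambda^2|\xi|^2)^{-2}$, and put $\cA_\lambda=\iint A_\lambda(x-y)\,d\sigma\,d\sigma$. The next lemma is a commutator estimate of the type proved in \cite{Se,BJW,JQWZ}.

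\begin{lemma}\label{lem:comm}
For $\ee\le\lambda\le1$ and $K\in\{Y_\lambda,A_\lambda\}$,
\[
\Big|\iint_{x\ne y}(V(x)-V(y))\cdot\nabla K(x-y)\,d\sigma(x)\,d\sigma(y)\Big|\lesssim\cF .
\]
\end{lemma}

\begin{proof}
First let $K$ be $K_\lambda$ or $A_\lambda$. Then $\nabla K$ is bounded, so the diagonal plays no role. After mollifying $K$ with a heat kernel, which preserves the bounds below, we can estimate the integral by
\[
\sum_{\xi,\eta\ne0}|\hat V(\xi-\eta)|\,|\xi\hat K(\xi)-\eta\hat K(\eta)|\,|\hat\sigma(\xi)||\hat\sigma(\eta)| .
\]
We have $|\xi\hat K(\xi)-\eta\hat K(\eta)|\lesssim|\xi-\eta|^4\omega(\xi)\omega(\eta)$. If $|\xi-\eta|\le|\eta|/2$, this follows from $|\nabla(\xi\hat K)|\lesssim\omega^2$. Otherwise $|\xi|+|\eta|\lesssim|\xi-\eta|$, the left side is bounded, and $\omega(\xi)\gtrsim|\xi|^{-2}$. Since $\sum|\xi|^4|\hat V(\xi)|\lesssim1$, the sum is $O([\sigma]_\ee^2)$.

Up to a constant, $Y_\lambda=Y_\ee+K_\ee-K_\lambda$, so it remains to treat $Y_\ee$. Termwise in \eqref{P},
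\[
|(V(x)-V(y))\cdot\nabla Y_\ee(x-y)|\lesssim Y_{2\ee}(x-y).
\]
The integral is therefore bounded by a multiple of $Q_{Y_{2\ee}}(\mu+\rho)=Q_{Y_{2\ee}}(\sigma)+O(\ee^2)$. This is $O(\cF)$ by \eqref{c2}.
\end{proof}

\subsection{Inequalities near the particles}
If $4\ell_i<\ee$, let $X_{j(i)}$ be a nearest neighbour of $X_i$. Otherwise put $j(i)=i$.

\begin{lemma}\label{lem:local}
For $w\in\cV(X)$ and Lipschitz $g$,
\begin{gather}
\sqrt a\,|w_i-\av w|+\|\Theta_2\,(w-w_i)\|_{L^2(O_i)}\lesssim|w|_i,\label{l1}\\
a\sum_i|g(X_i)||w_i|\lesssim\big(\|g\|+\sqrt\cF\,\|g\|_{W^{1,\infty}}\big)\|\nabla w\|,\label{l2}\\
a\sum_i|w_i-w_{j(i)}|^2\lesssim\|\nabla w\|^2.\label{l3}
\end{gather}
\end{lemma}

\begin{proof}
By scaling, $\|w-\av w\|_{L^6(2O_i)}\lesssim|w|_i$. Since $w_i$ is the mean of $w$ over $B_i$, H\"older's inequality bounds the first term in \eqref{l1}. For the second, use in addition $\|\Theta_2\|_{L^3(O_i)}\lesssim1$ and $\|\Theta_2\|_{L^2(O_i)}\lesssim\sqrt a$.

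Let $M=\|g\|_{W^{1,\infty}}$. By \eqref{l1}, the left side of \eqref{l2} is bounded by a multiple of
\[
\Big(a\sum_i\av{|g|^2}+\ee^2M^2\Big)^{1/2}\|\nabla w\|+a\sum_i\av{(|g|+\ee M)|w|}.
\]
Apply \eqref{c5}, with weight $1$, to the functions $|g|^2$ and $(|g|+\ee M)|w|$. Their $H^1$ norms are $O(M\|g\|)$ and $O(M\|\nabla w\|)$. This gives \eqref{l2}.

If a point lies in the closures of both $4O_i$ and $4O_{i'}$, its distances to $X_i$ and $X_{i'}$ are at most $|X_i-X_{i'}|$. Unless it is one of these centres, it sees them at an angle of at least $\pi/3$. Hence the closed balls $4O_i$ have bounded overlap, and in particular each index is $j(i)$ for boundedly many $i$. Let $j=j(i)\ne i$. Both $B_i$ and $B_j\cap4O_i$ are subsets of $4O_i$ with measure $\gtrsim a^3$. By the Sobolev--Poincar\'e inequality, the means of $w$ over them differ by $O(a^{-1/2}\|\nabla w\|_{L^2(4O_i)})$. The second mean differs from $w_j$ by $O(a^{-1/2}\|\nabla w\|_{L^2(B_j)})$. Squaring and summing gives \eqref{l3}.
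\end{proof}

\subsection{The flow around one particle}

\begin{lemma}\label{lem:cell}
Problem \eqref{cell} has a unique solution. The matrix $\MM(n)$ is symmetric, positive definite and analytic in $n$, and it is not constant on $\{|n|\le1\}$. Let $U=U_{n,f}$ and $H=H_n[U]$. For bounded $n$ and $f$, the field $U$ is bounded and
\[
|U|\lesssim|y|^{-1},\qquad|\nabla U|+|H|+|\partial_nH|+|\partial_fH|\lesssim|y|^{-2}\qquad\text{for }|y|>1 .
\]
\end{lemma}

\begin{proof}
Outside the unit ball, $\nabla D_n\in L^2\cap L^3$. Hence the symmetric form in \eqref{cell} is bounded and coercive on $\mathcal U$, and it is polynomial in $n$. The Lax--Milgram theorem gives existence, uniqueness, analyticity, and the symmetry and positivity of $\MM$.

Outside the ball, $-\Delta U+\nabla\Pi=-(\nabla D_n)^TH$, with rigid boundary values. The right side is $O((1+|U|)|y|^{-4})$ and so lies in $L^6$. The local interior and boundary estimates for the Stokes system \cite[Ch.~IV]{Ga} bound $U$ in $W^{1,\infty}$. The differentiated equations then give the same for $\partial_nU$ and $\partial_fU$. This proves the bounds on $H$. On $\RR^3$, the field $U$ solves a Stokes system whose force is an $O((1+|y|)^{-4})$ function plus a distribution supported in the closed unit ball. Since $U\in L^6$, it is the convolution of this force with the Oseen tensor. This gives the decay of $U$ and $\nabla U$.

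Suppose $\MM$ were constant on the unit ball, and hence on $\RR^3$. Fix $f\ne0$ and let $|n|\to\infty$. Testing \eqref{cell} with $U$ bounds $\nabla U$ and $H$ in $L^2$. Hence $(U-\MM f)\cdot y/|y|^3\to0$ in $L^2(|y|>1)$. A weak limit of $U$ then satisfies $U\cdot y=\MM f\cdot y$ for $|y|>1$, which is impossible in $L^6$.
\end{proof}

Put $f_i=-\nabla\psi(X_i)$ and $y=(x-X_i)/a$, and rescale:
\[
U^i(x)=U_{n_i,f_i}(y),\qquad D^i(x)=D_{n_i}(y),\qquad H^i(x)=a^{-1}H_{n_i}[U_{n_i,f_i}](y).
\]
By the definitions of $V$ and $\zeta$,
\begin{equation}\label{profile}
U^i(X_i)=V(X_i)-u(X_i),\qquad \nabla\zeta=\nabla D^i-a^2\ell_i^{-3}I\quad\text{in }O_i\setminus B_i .
\end{equation}
Fix a smooth cut-off $\chi$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. Set $H_i=\chi(r/\ell_i)H^i$, so that $|H_i|\lesssim\Theta_2$.

We also need a solenoidal truncation of $U^i$. Its flux through spheres vanishes, so we can correct $\chi(r/\ell_i)U^i$ by the Bogovskii operator in $W^{1,4}_0$ of the annulus $\ell_i/2<r<\ell_i$ \cite[Theorem III.3.1]{Ga}. We obtain a solenoidal field $U_i$, supported in $\overline{O_i}$, such that
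\begin{equation}\label{Ui}
U_i=U^i\ \text{ for }r\le\ell_i/2,\qquad|U_i|\lesssim\Theta_1,\qquad\big\||\nabla U_i|+|\nabla U^i|+|H^i|\big\|_{L^2(r>\ell_i/2)}\lesssim a\ell_i^{-1/2}.
\end{equation}

\section{The modulated energy}\label{sec:energy}

\noindent
The energy of the limit system is
\[
E=\int\Big(\frac12|\nabla d|^2+W(d)+2\pi\rho|d|^2+\frac\kappa2\rho\,Y_\lambda*\rho\Big)+6\pi m .
\]
Its variations with respect to $d$ and $\rho$ are $-h$ and $\psi$. The relative energy is
\begin{equation}\label{H}
\cH=E_\ee-E+\int h\cdot v-\int\psi\,d\sigma .
\end{equation}
Expanding and integrating by parts, we get
\begin{equation}\label{Hexp}
\begin{gathered}
\cH=\cH_{\rm el}+\int\Phi(d,v)+\frac\kappa2Q_{Y_\lambda}(\sigma)+\frac12\sum_{i\ne j}R(X_i-X_j),\\
\cH_{\rm el}=\frac12\|\nabla v\|^2-4\pi\int\rho\,d\cdot v-\int(2\pi|d|^2+6\pi)\,d\mu .
\end{gathered}
\end{equation}
Here $\Phi(d,v)=W(d+v)-W(d)-W'(d)\cdot v$. It satisfies $|\Phi|+|\partial_d\Phi|\lesssim|v|^2$ and $|\partial_v\Phi|\lesssim|v|$. For a large constant $L$, the \emph{modulated energy} is
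\begin{equation}\label{E}
\cE=\cH+\cK+L\big(\|v\|^2+\cA_\lambda+\ee^2\big),\qquad\cK=\sum_i\int H_i\cdot v .
\end{equation}
By \eqref{Theta} and the Sobolev inequality,
\begin{equation}\label{Ksmall}
|\cK|\lesssim\int\Theta_2|v|\lesssim\ee^2+\ee\|e\|_{H^1}.
\end{equation}

\begin{lemma}\label{lem:el}
We have
\[
\cH_{\rm el}=\frac12\|\nabla e\|^2+4\pi\int e\cdot d\sigma_d+2\pi\sum_i\frac{a^2|n_i|^2}{\ell_i}+O(\ee^2+\tau\cD).
\]
\end{lemma}

\begin{proof}
Let $(f)_i$ denote the mean of $f$ over $\partial B_i$, and let $\nu$ be the radial unit vector. The functions $c_i$ and $z_i$ are continuous, and harmonic away from $\partial B_i\cup\partial O_i$. The jumps of their radial derivatives give
\begin{equation}\label{jumps}
\int\nabla c_i\cdot\nabla f=4\pi a\big((f)_i-\av f\big),\qquad
\int\nabla z_i:\nabla f=12\pi a(\nu\cdot f)_i-12\pi\frac{a^2}{\ell_i}\av{\nu\cdot f}.
\end{equation}
On $\partial B_i$ we have $v=\nu-n_i+O(a)$. On $\partial O_i$ we have $v=e$, and the divergence theorem gives $|\av{\nu\cdot e}|\lesssim\ell_i^{-1/2}|e|_i$. Therefore
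\begin{align*}
\int\nabla\zeta_i:\nabla v&=4\pi a|n_i|^2+12\pi a+4\pi a\,n_i\cdot\av e+O\big(a^2+a^2\ell_i^{-3/2}|e|_i\big),\\
\|\nabla\zeta_i\|^2&=4\pi a|n_i|^2(1-a/\ell_i)+12\pi a(1-a^3/\ell_i^3).
\end{align*}
Insert these in $\frac12\|\nabla v\|^2=\frac12\|\nabla e\|^2+\int\nabla\zeta:\nabla v-\frac12\|\nabla\zeta\|^2$, and use $\int\rho\,d\cdot v=\int\rho\,d\cdot e+O(\ee^2)$. By \eqref{c5}, both $\sum a^2\ell_i^{-3/2}|e|_i$ and $\sum a^4\ell_i^{-3}$ are $O(\tau\cD)$.
\end{proof}

\begin{prop}\label{prop:coercive}
Let $\kappa>16\pi^2$. There are $L>0$ and $\delta_*\in(0,1)$ such that $\cD\lesssim\cE\lesssim\cD$ whenever $\cF\le\delta_*\lambda^5$.
\end{prop}

\begin{proof}
The hypothesis gives $\ee^2/\lambda^2\le\delta_*$ and $\tau\lesssim\delta_*^{1/\gamma}$. The upper bound follows from Lemmas \ref{lem:coulomb} and \ref{lem:el} and \eqref{Ksmall}.

For the lower bound let $0<\delta<1/2$. Separating the mean of $e$ and using \eqref{c4}, we obtain
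\[
4\pi\Big|\int e\cdot d\sigma_d\Big|\le\frac{1-\delta}2\|\nabla e\|^2+\frac{8\pi^2}{1-\delta}[\sigma_d]_0^2+C[\sigma]_1\|e\| .
\]
By \eqref{c3}, the self-interactions in $8\pi^2[\sigma_d]_0^2$ cancel the sum in Lemma \ref{lem:el} exactly. Since $[\sigma_d]_0^2\lesssim\cF$, it follows that
\[
\cH_{\rm el}\ge\frac\delta2\|\nabla e\|^2-8\pi^2Q_G(\sigma d)-C\delta\cF-C\big([\sigma]_1^2+\|v\|^2+\ee^2+\tau\cD\big).
\]
Here $\sigma d$ is the measure $\sigma$ multiplied by the director. Using $|d|\le1$ and $Y_\ee\ge0$ in \eqref{c1} and \eqref{c4}, we find
\[
Q_G(\sigma d)\le[\sigma]_\ee^2+S+\delta\cF+C_\delta[\sigma]_1^2+C\ee^2 .
\]
Let $c_0=\min\{\kappa/2-8\pi^2,1/2\}>0$. Combining these bounds with \eqref{c2}, \eqref{Ksmall} and $[\sigma]_1\le[\sigma]_\lambda$ gives
\[
\cH+\cK\ge\frac\delta4\|\nabla e\|^2+(c_0-C\delta)\cF-C_\delta\big([\sigma]_\lambda^2+\|v\|^2+\ee^2\big)-C\tau\cD .
\]
Fix $\delta$ with $C\delta\le c_0/2$. For $\delta'>0$, split the frequencies according to whether $1+\lambda^2|\xi|^2$ exceeds $1/\delta'$. This yields
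\[
[\sigma]_\lambda^2\le(\delta'+\ee^2/\lambda^2)[\sigma]_\ee^2+\cA_\lambda/\delta' .
\]
Choose $\delta'$ and $\delta_*$ small, and then $L$ large. As $\|e\|\le\|v\|+C\ee^2$, the lower bound follows.
\end{proof}

\section{The transport of the distortions}\label{sec:transport}

\noindent
Fix a time $t$. We construct a comparison motion of the state along which $\cH$ changes slowly. Set
\[
\tilde V=V+\sum_i\chi\Big(\frac{|x-X_i|}{2\ell_i}\Big)\big(V(X_i)-V\big),\qquad q=\partial_td+\tilde V\cdot\nabla d .
\]
Then $\tilde V=V(X_i)$ in $O_i$, $|\tilde V-V|\lesssim\ee$ and $|\nabla\tilde V|\lesssim1$. The function $\hat c$ of \eqref{data} equals $1$ in the particles. For small $s$ define
\begin{equation}\label{virtual}
X_i^s=X_i+sV(X_i),\qquad d^s\big(x+s\tilde V(x)\big)=d_\ee(x)+s\,(1-\hat c(x))\,q(x).
\end{equation}
This motion preserves the anchoring. For a functional such as $E_\ee$ or $\cH$, a prime denotes its derivative at $s=0$ along \eqref{virtual}, with the limit solution evaluated at time $t+s$. These derivatives exist, as one sees from the bi-Lipschitz change of variables $x\mapsto x+s\tilde V(x)$. In particular,
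\begin{equation}\label{Eprime}
E_\ee'=-\int h_\ee\cdot(1-\hat c)q-\int\mathbb S:\nabla\tilde V+\sum_i\nabla_{X_i}\cP\cdot V(X_i).
\end{equation}

\begin{prop}\label{prop:transport}
We have $|\cH'|\lesssim\cD$.
\end{prop}

\begin{proof}
We differentiate \eqref{Hexp}, an identity that does not require $|d^s|\le1$. The difference $v^s=d^s-d(t+s)$ satisfies
\[
v^s(x+s\tilde V)=v-s\,\hat c\,q+O(s^2),
\]
with remainder measured in $W^{1,\infty}$. Hence $(\int\Phi)'=O(\|v\|^2+\|v\|\|\hat c\|)=O(\cD)$. Both $\mu$ and $\rho$ are transported by $V$, so Lemma \ref{lem:comm} bounds $Q_{Y_\lambda}(\sigma)'$. For the core we use $|(V(x)-V(y))\cdot\nabla R(x-y)|\lesssim R(x-y)$.

It remains to treat $\cH_{\rm el}$. Let $q^0=\partial_td+V\cdot\nabla d$ and $q_i=q^0(X_i)=q(X_i)$. Since $\nabla\tilde V$ vanishes in the balls $O_i$ and $v=e$ outside them,
\[
\Big(\frac12\|\nabla v\|^2\Big)'=-\int\nabla v:\nabla(\hat c\,q)+O(\|\nabla e\|^2).
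\]
In $O_i$ we have $|\nabla(\hat c\,(q-q_i))|\lesssim\Theta_1$. Replacing $q$ by $q_i$ therefore costs $O(\ee^2\|\nabla v\|)=O(\cD)$. By \eqref{jumps}, \eqref{c5} and the boundedness of $e$,
\[
\Big(\frac12\|\nabla v\|^2\Big)'=4\pi a\sum_iq_i\cdot\big(n_i+\av e\big)+O(\cD).
\]
Next, $\|\nabla v\|_1\lesssim\ee+\|\nabla e\|$ by \eqref{Theta}. Replacing $\tilde V$ by $V$, integrating by parts and using the continuity equation, we get
\[
\Big(\int\rho\,d\cdot v\Big)'=\int\partial_t(\rho d)\cdot v-\int\rho\,d\cdot\big(\hat c\,q+\tilde V\cdot\nabla v\big)=\int\rho\,q^0\cdot e+O(\cD).
\]
Finally, $\big(\int(2\pi|d|^2+6\pi)\,d\mu\big)'=4\pi a\sum_in_i\cdot q_i$. Altogether,
\[
\cH_{\rm el}'=4\pi\int e\cdot d\sigma_{q^0}+O(\cD),
\]
which is $O(\cD)$ by \eqref{c5}.
\end{proof}

\section{The drag law}\label{sec:drag}

\noindent
We now attach a velocity and a molecular field to the comparison motion. Let $\beta_i$ be a solenoidal field supported in $2B_i$ and equal to $u-u(X_i)$ in $B_i$, with $|\beta_i|\lesssim a$ and $|\nabla\beta_i|\lesssim1$. It is obtained by cutting off a local vector potential. Define
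\begin{equation}\label{star}
u^*=u+\sum_i(U_i-\beta_i),\qquad h^*=\mathbf 1_{\Omega_\ee}\Big((1-\hat c)q+(u^*-\tilde V)\cdot\nabla d_\ee\Big).
\end{equation}
Solenoidal fields supported in balls have zero mean, so $u^*\in\cV(X)$. By \eqref{profile} and \eqref{Ui},
\begin{equation}\label{ustar}
u^*(X_i)=V(X_i),\qquad\|u^*\|_\infty\lesssim1,\qquad\|u^*-u\|\lesssim\ee^2 .
\end{equation}

\begin{prop}\label{prop:drag}
We have $\|h^*-h-\sum_iH_i\|_{L^2(\Omega_\ee)}\lesssim\sqrt\cD$. Moreover, for $w\in\cV(X)$ the quantity
\[
\mathcal L(w)=\int\nabla u^*:\nabla w+\sum_i\int H_i\cdot\big((w-w_i)\cdot\nabla v\big)+\int h\cdot(w\cdot\nabla d)+a\sum_i\nabla\psi(X_i)\cdot w_i-\int F\cdot w
\]
satisfies $|\mathcal L(w)|\lesssim\sqrt\cD\,\|\nabla w\|$.
\end{prop}

\begin{proof}
Since $h=\partial_td+u\cdot\nabla d$, in $\Omega_\ee$ we have
\[
h^*-h=-\hat c\,q+(u^*-u)\cdot\nabla d+(u^*-\tilde V)\cdot\nabla e+(u^*-\tilde V)\cdot\nabla\zeta .
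\]
The first three terms are $O(\sqrt\cD)$ in $L^2$. In $O_i\setminus B_i$ we have $u^*-\tilde V=U_i-U^i(X_i)+O(r)$. By \eqref{profile}, the last term equals $H_i+O(\Theta_1+a\ell_i^{-2})$ there. The squared $L^2$ norm of this error is $O(\ee^4+\sum a^2/\ell_i)=O(\cF)$. This proves the first claim.

By the definitions of $h$ and $\psi$, the Stokes equation in \eqref{limit} can be written as
\begin{equation}\label{macroweak}
\int\nabla u:\nabla w+\int h\cdot(w\cdot\nabla d)-\int F\cdot w=-\int\rho\nabla\psi\cdot w .
\end{equation}
The fields $\beta_i$ contribute $O((Na^3)^{1/2}\|\nabla w\|)=O(a\|\nabla w\|)$ to $\mathcal L(w)$.

A cut-off and the Bogovskii operator give a solenoidal $\varphi_i$, supported in $2O_i$ and equal to $w-\av w$ in $O_i$, with $\|\nabla\varphi_i\|\lesssim|w|_i$. Testing the rescaled problem \eqref{cell} with it yields
\[
\int_{\RR^3}\nabla U^i:\nabla\varphi_i+H^i\cdot\big((\varphi_i-\varphi_i(X_i))\cdot\nabla D^i\big)=a\,f_i\cdot(w_i-\av w).
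\]
As in \eqref{l1}, the norm of $(\varphi_i-\varphi_i(X_i))\cdot\nabla D^i$ in $L^2(\RR^3\setminus B_i)$ is $O(|w|_i)$. By \eqref{Ui}, replacing $U^i,H^i$ by $U_i,H_i$ costs $O(a\ell_i^{-1/2}|w|_i)$. By \eqref{profile} and \eqref{l1}, then replacing $\nabla D^i$ by $\nabla v$ costs $O((a\ell_i^{-1/2}+|e|_i)|w|_i)$. Thus
\[
\int\nabla U_i:\nabla w+\int H_i\cdot\big((w-w_i)\cdot\nabla v\big)=-a\nabla\psi(X_i)\cdot(w_i-\av w)+O\big((a\ell_i^{-1/2}+|e|_i)|w|_i\big).
\]
Summing over $i$ and adding \eqref{macroweak}, we find
\[
\mathcal L(w)=\int w\cdot d\sigma_{\nabla\psi}+O(\sqrt\cD\,\|\nabla w\|).
\]
The second claim follows from \eqref{c5}.
\end{proof}

Consider now a weak solution on a time interval where $\tau\le1/8$. From here on,
\[
w=u_\ee-u^*,\qquad w_i=\dot X_i-V(X_i),\qquad k=h_\ee-h^* .
\]
Let $\bar w$ equal $w$ in $\Omega_\ee$ and $w_i$ in $B_i$. By \eqref{weakd} and \eqref{star}, on the whole torus
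\begin{equation}\label{dtv}
\partial_td_\ee=(1-\hat c)q-\tilde V\cdot\nabla d_\ee+k-\bar w\cdot\nabla d_\ee,\qquad
\partial_tv=-\hat c\,q-\tilde V\cdot\nabla v+k-\bar w\cdot\nabla d_\ee .
\end{equation}
In each formula the first two terms are the rate along \eqref{virtual}. Since $w$ is rigid in the particles,
\begin{equation}\label{wbar}
\|(w-\bar w)\cdot\nabla d_\ee\|_1\lesssim\sum_i\int_{B_i}|\nabla w|\lesssim a\|\nabla w\| .
\end{equation}

\begin{prop}\label{prop:K}
The function $\cK$ is absolutely continuous in time, and
\[
\frac{d\cK}{dt}=\sum_i\int H_i\cdot\big(k-(w-w_i)\cdot\nabla v\big)+O\big(\cD+\sqrt\cD\,\|\nabla w\|\big).
\]
\end{prop}

\begin{proof}
In the frame of particle $i$, the function $v$ is absolutely continuous with values in $L^1$, and $H_i$ is absolutely continuous with values in $L^\infty$. With $\mathrm D_i=\partial_t+\dot X_i\cdot\nabla$, we thus have
\[
\frac{d\cK}{dt}=\sum_i\int H_i\cdot\mathrm D_iv+\sum_i\int\mathrm D_iH_i\cdot v .
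\]
By \eqref{dtv}, in $O_i\setminus B_i$,
\[
\mathrm D_iv=k-(w-w_i)\cdot\nabla v-\hat c\,q-w\cdot\nabla d .
\]
By \eqref{Theta}, the last two terms contribute $O(\ee^2+\ee\|w\|_6)$.

In the moving frame, $H_i$ depends on time only through $n_i$, $f_i$ and $\ell_i$. For a.e.\ $t$,
\[
|\dot n_i|+|\dot f_i|\lesssim1+|w_i|,\qquad|\dot\ell_i|\le|\dot X_i-\dot X_{j(i)}|\lesssim\ell_i+|w_i-w_{j(i)}| .
\]
Lemma \ref{lem:cell} therefore gives
\[
|\mathrm D_iH_i|\lesssim\Big(\Theta_2+|w_i|\Theta_2+|w_i-w_{j(i)}|\,a\ell_i^{-3}\Big)\mathbf 1_{O_i}.
\]
We integrate the three terms against $|v|$ and sum over $i$. The first gives $O(\cD)$ by \eqref{Ksmall}. The second gives $O(\ee a\sum|w_i|)=O(\sqrt\cF\|\nabla w\|)$ by \eqref{Theta} and \eqref{l2}. For the third, \eqref{l3} reduces the claim to $a\sum_im_i^2\lesssim\cD$, where $m_i$ is the mean of $|v|$ over $O_i$. Now
\[
m_i\lesssim a/\ell_i+\ell_i^{-1/2}|e|_i+|\av e| .
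\]
The first two terms contribute $O(\tau\cD)$. Since $e$ is bounded, \eqref{c5} applied to $|e|^2$ gives
\[
a\sum_i\av{|e|^2}\lesssim\|e\|^2+\sqrt\cF\,\|e\|_{H^1}\lesssim\cD .\qedhere
\]
\end{proof}

\section{The mean-field limit}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $c<\delta_*$. The function $\cF$ is continuous in time. Let $[0,T_*]$ be the largest subinterval of $[0,T]$ starting at $0$ on which $\cF\le\delta_*\lambda^5$. We work on this interval. Differential inequalities involving $E_\ee$ are understood after integration from $0$ to $t$.

\smallskip\noindent\emph{Step 1: the relative energy.}
By \eqref{ustar}, the pair $(u^*,\tilde V)$ is admissible in \eqref{weaku}. Together with \eqref{Eprime}, this gives
\[
\int\nabla u_\ee:\nabla u^*+\int h_\ee\cdot h^*=-E_\ee'+\int F\cdot u^* .
\]
The energy inequality \eqref{energy} therefore becomes
\[
\frac{dE_\ee}{dt}+\|\nabla w\|^2+\|k\|^2\le E_\ee'-\int\nabla u^*:\nabla w-\int h^*\cdot k+\int F\cdot w .
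\]
By \eqref{H}, the functional $\cH-E_\ee$ is affine in $d_\ee$ and smooth in $(t,X)$. Hence \eqref{dtv} gives
\[
\frac d{dt}(\cH-E_\ee)=\cH'-E_\ee'+\int h\cdot(k-\bar w\cdot\nabla d_\ee)-a\sum_i\nabla\psi(X_i)\cdot w_i .
\]
Add these two relations and Proposition \ref{prop:K}:
\begin{multline*}
\frac d{dt}(\cH+\cK)+\|\nabla w\|^2+\|k\|^2\le\cH'-\int\Big(h^*-h-\sum_iH_i\Big)\cdot k-\mathcal L(w)\\
+\int h\cdot(w\cdot\nabla d-\bar w\cdot\nabla d_\ee)+C\big(\cD+\sqrt\cD\,\|\nabla w\|\big).
\end{multline*}
By \eqref{wbar} and $\Div w=0$, the last integral equals $\int v\cdot(w\cdot\nabla h)+O(a\|\nabla w\|)$. It is thus $O(\sqrt\cD\|\nabla w\|)$. Recall that $k$ vanishes in the particles, and put $\mathcal N^2=\|\nabla w\|^2+\|k\|^2$. Propositions \ref{prop:transport} and \ref{prop:drag} yield
\begin{equation}\label{step1}
\frac d{dt}(\cH+\cK)+\mathcal N^2\le C\big(\cD+\sqrt\cD\,\mathcal N\big).
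\end{equation}

\smallskip\noindent\emph{Step 2: the auxiliary terms.}
Multiply the equation for $v$ in \eqref{dtv} by $v$. Since $\int v\cdot(w\cdot\nabla v)=0$,
\begin{equation}\label{step2}
\frac12\frac d{dt}\|v\|^2=\int\Big(\frac12|v|^2\Div\tilde V+v\cdot(k-\hat c\,q-w\cdot\nabla d)\Big)+O(a\|\nabla w\|)\lesssim\cD+\sqrt\cD\,\mathcal N .
\end{equation}
Next let $g=\nabla A_\lambda*\sigma$. By Lemma \ref{lem:comm},
\begin{equation}\label{dA}
\frac{d\cA_\lambda}{dt}=2a\sum_ig(X_i)\cdot w_i+O(\cF).
\end{equation}
As $\ee\le\lambda$, we have $\|g\|\le[\sigma]_\ee$. By Cauchy--Schwarz,
\[
\|g\|_{W^{1,\infty}}\lesssim[\sigma]_\ee\Big(\sum_\xi\frac{|\xi|^2}{(1+\lambda^2|\xi|^2)^3}\Big)^{1/2}\lesssim\lambda^{-5/2}\sqrt\cF\le1 .
\]
By \eqref{l2}, the right side of \eqref{dA} is $O(\cD+\sqrt\cD\,\mathcal N)$.

\smallskip\noindent\emph{Step 3: conclusion.}
Steps 1 and 2 and Young's inequality give
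\[
\cE(t)+\frac12\int_0^t\mathcal N^2\le\cE(0)+C\int_0^t\cD .
\]
By Proposition \ref{prop:coercive} and Gronwall's lemma,
\[
\sup_{[0,T_*]}\cD+\int_0^{T_*}\mathcal N^2\le C_1\cD(0),
\]
where $C_1$ depends only on $\kappa,\gamma,m,T,\Lambda$. If $C_1c<\delta_*$, then $\cF(T_*)<\delta_*\lambda^5$, and so $T_*=T$.

It remains to bound $\mathrm{Err}$. For a $1$-Lipschitz function $f$ with zero mean, \eqref{c5} gives $\int f\,d\sigma=\int f\,d\sigma_1+O(\ee)=O(\sqrt\cF)$. Hence $\mathcal W_1(\mu,\rho)^2\lesssim\cD$. We also have $\|v\|^2\lesssim\cD$. By \eqref{ustar} and \eqref{l2}, $\|u_\ee-u\|+a\sum|w_i|\lesssim\mathcal N+\ee^2$. This proves \eqref{mainest}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The probability that two centres are closer than $\ee^{7/3}$ is $O(N^2\ee^7)=O(\ee)$. On the complementary event $\tau\lesssim\ee^{2/3}$. The expectation of $\sum_{i\ne j}R(X_i-X_j)$ restricted to that event is
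\[
O\big(N^2a^\gamma\ee^{7(3-\gamma)/3}\big)=O(\ee^{1+2\gamma/3})=O(\ee^3).
\]
By independence, $\mathbb E[\sigma]_\ee^2\le Na^2K_\ee(0)\lesssim\ee^2$ and $\mathbb ES\lesssim N^2a^2\ee^2\lesssim\ee^2$. Thus $\cF(0)=O(\ee^2)$ in probability.

The field \eqref{data} equals $(x-X_i)/a$ in $B_i$. In $O_i\setminus B_i$ the maximum principle gives $|z_i|/(1-a^3/\ell_i^3)\le\hat c$. Hence $|d_\ee|\le1$, and we have a state. In $O_i$, the error $e$ equals $-\hat c\,(d-n_i)$ plus multiples of $c_in_i$ and $z_i$ with coefficients $O(a/\ell_i)$. Therefore
\[
\|e\|_{H^1}^2\lesssim\ee^4+\sum_ia^3/\ell_i^2\lesssim\cF ,
\]
and $\cD(0)=O(N^{-2/3})$ in probability. Part (i) follows from Theorem \ref{thm:main}.

In part (ii) we have $N^{-2/3}=o(\lambda_N^5)$. We apply Theorem \ref{thm:main} to the solutions of \eqref{limit} with $\lambda=\lambda_N$ given by Proposition \ref{prop:exist}(ii). They differ from the solution of \eqref{limit0} by $O(\lambda_N^2)$, and $N^{-1/3}=o(\lambda_N^2)$.
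\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Now $\ell_i\sim\ee$ and $\tau\lesssim\ee^2$, with constants depending on $\alpha$. The last two terms of $\cH$ in \eqref{Hexp} are absent, and we define $\cE$ with $\cA_\ee$ in place of $\cA_\lambda$. The separation gives $S+\sum_{i\ne j}R(X_i-X_j)\lesssim\ee^2$. Moreover
\[
[\sigma]_\ee^2-\cA_\ee=\ee^2\iint J(x-y)\,d\sigma\,d\sigma,
\]
where $J$ is the periodisation of $e^{-|x|/\ee}/(8\pi\ee^3)$. The separation also bounds $J*\mu$. Thus $\cF\lesssim\ee^2+\cA_\ee$. Lemma \ref{lem:el}, \eqref{c5} and \eqref{Ksmall} give $\cH+\cK\ge\frac14\|\nabla e\|^2-C(\cF+\|v\|^2)$. Hence $\cD\lesssim\cE\lesssim\cD$ for large $L$.

Estimates \eqref{step1}--\eqref{dA} hold as before, with $g=\nabla A_\ee*\sigma$. Sobolev inequalities on the disjoint balls $O_i$, together with \eqref{l1}, give
\[
a\sum_i|g(X_i)|^2\lesssim\|g\|^2+\ee^4\|\nabla^2g\|^2\lesssim\cA_\ee,\qquad a\sum_i|w_i|^2\lesssim\|\nabla w\|^2 .
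\]
So the right side of \eqref{dA} is again $O(\cD+\sqrt\cD\,\mathcal N)$. Gronwall's lemma concludes the proof as in Step 3.
\end{proof}

\appendix
\section{Existence of solutions}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:exist}(i)]
Here constants may depend on $N$. Suppose two balls are separated by a gap $g\le a$. Consider the segments joining them that are parallel to the line of centres, at distance $s\le a/2$ from it. Such a segment has length at most $g+2s^2/a$, and $d_\ee$ changes by at least $1$ along it. Thus
\[
\|\nabla d_\ee\|^2\ge\int_0^{a/2}\frac{2\pi s\,ds}{g+2s^2/a}=\frac{\pi a}2\log\Big(1+\frac a{2g}\Big).
\]
An energy bound therefore bounds all gaps from below. By \eqref{energy}, the energy stays bounded on bounded time intervals. It suffices to construct solutions for a time that depends only on bounds for the energy and $F$, and to concatenate them.

Let $(X^0,d^0)$ be the initial state and $\Omega^0$ its fluid domain. Choose smooth functions $\chi_i$ with disjoint supports, equal to $1$ on $B(X_i^0,a)$. For $X$ near $X^0$, the map $\Xi=\mathrm{id}+\sum_i\chi_i\,(X_i-X_i^0)$ is a diffeomorphism that is $C^2$-close to the identity. Its Piola transform identifies $\cV(X^0)$ with $\cV(X)$. Fix a smooth $d^\flat$ equal to $d^0$ in the particles. Let $Z_l$ be the span of the first $l$ vector Dirichlet eigenfunctions of $\Omega^0$, extended by zero. We look for $X$ and $d_l=(d^\flat+y)\circ\Xi^{-1}$ with $y\in Z_l$, where $y(0)$ is the projection of $d^0-d^\flat$.

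For $(w,\eta)\in\cV(X)\times Z_l$ put
\[
\tilde w=\Big(\sum_i\chi_iw_i\Big)\circ\Xi^{-1},\qquad h[w,\eta]=\mathbf 1_{\Omega_\ee}\big(\eta\circ\Xi^{-1}+(w-\tilde w)\cdot\nabla d_l\big).
\]
Regard $E_\ee$ as a function of $(X,y)$. Determine $(u_l,\dot y)\in\cV(X)\times Z_l$ by requiring, for all $(w,\eta)$,
\begin{equation}\label{galerkin}
\int\nabla u_l:\nabla w+\int h[u_l,\dot y]\cdot h[w,\eta]=-\sum_i\partial_{X_i}E_\ee\cdot w_i-\partial_yE_\ee[\eta]+\int F\cdot w,
\end{equation}
and set $\dot X_i=u_l(X_i)$. The bilinear form is coercive and depends continuously on $(X,y)$. The theorems of Lax--Milgram and Peano give a solution.

Testing with $(u_l,\dot y)$ gives equality in \eqref{energy}, with $h_l=h[u_l,\dot y]$. Hence $X$ is bounded in $H^1_t$, and it stays near $X^0$ for a time independent of $l$. Testing with $(0,\eta)$ gives
\[
\int_{\Omega_\ee}\big(h_l-\Delta d_l+W'(d_l)\big)\cdot\eta\circ\Xi^{-1}=0 .
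\]
Choose $\eta=\Delta y\in Z_l$. Since $\Xi$ is $C^2$-close to the identity and $W'(d_l)$ is bounded in $L^2$, we get $\|y\|_{H^2(\Omega^0)}\lesssim1+\|h_l\|$. The definition of $h_l$ bounds $\dot y$ in $L^2_tL^{3/2}_x$.

By the Aubin--Lions lemma, along a subsequence $y$ converges strongly in $L^2_tW^{1,3}_x\cap C_tL^2_x$. Moreover $X$ converges uniformly, and $u_l,h_l$ converge weakly in $L^2_tH^1_x$ and $L^2_{t,x}$. This suffices to pass to the limit in the definition of $h_l$ and in \eqref{galerkin}, using Piola transforms of fixed test fields. We obtain $h_\ee=\Delta d_\ee-W'(d_\ee)$, \eqref{weakd}, and \eqref{weaku} for the above $\tilde w$. Other choices of $\tilde w$ follow from $\Div\mathbb S=(\nabla d_\ee)^Th_\ee$. Lower semicontinuity gives \eqref{energy} for every $t$.

Finally, test \eqref{weakd} with $(1-1/|d_\ee|)_+d_\ee$, which vanishes in the particles. This shows that $\int(|d_\ee|-1)_+^2$ does not increase. Hence $|d_\ee|\le1$.
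\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}(ii)]
Convolution with $Y_\lambda$ maps $H^s$ to $H^{s+2}$ uniformly in $\lambda\in[0,1]$, and has norm at most $\lambda^2$ on $H^s$. For integers $s\ge3$ let $Z_s=\|\rho\|_{H^s}^2+\|d\|_{H^{s+1}}^2$. We solve the Stokes equation for $u$. Since $\MM$ is smooth, Moser's product and composition inequalities give
\begin{gather*}
\|u\|_{H^{s+1}}\le C_s(Z_3)(1+Z_s^{1/2}),\qquad\|V\|_{W^{1,\infty}}\le C(Z_3),\\
\|V\|_{H^{s+1}}\le C_s(Z_3)\big(1+Z_s^{1/2}+\|d\|_{H^{s+2}}\big).
\end{gather*}
The $H^s$ estimate for the continuity equation is
\[
\frac d{dt}\|\rho\|_{H^s}^2\lesssim\|\nabla V\|_\infty\|\rho\|_{H^s}^2+\|\rho\|_{W^{1,\infty}}\|V\|_{H^{s+1}}\|\rho\|_{H^s}.
\]
The norm $\|d\|_{H^{s+2}}$ enters linearly, so it is absorbed by the dissipation in the $H^{s+1}$ estimate for the heat equation. Uniformly in $\lambda$, we obtain
\[
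\frac{dZ_s}{dt}+\|d\|_{H^{s+2}}^2\le C_s(Z_3)(1+Z_s).
\]
Friedrichs' mollification scheme then yields a local solution, which remains smooth as long as $Z_3$ is bounded. The continuity equation preserves the sign and the mass of $\rho$, and the maximum principle gives $|d|\le1$.

Let $Z$ be the squared $H^3\times H^4$ norm of the difference of two solutions with the same data. For equal values of $\lambda$, the same estimates give $\dot Z\le CZ$, which proves uniqueness. For the values $\lambda$ and $0$, they give $\dot Z\le C(Z+\lambda^4)$ as long as $Z\le1$, with $C$ determined by the solution for $\lambda=0$. For small $\lambda$ it follows that $Z\le C\lambda^4$ on $[0,T]$. Then all $Z_s$ are uniformly bounded, and the equations bound the time derivatives. The remaining assertions follow by Sobolev embedding.
\end{proof}

\end{document}
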